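# Power-Law Levitation of Extended States in a Vanishing Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the extended states of a two-dimensional electron can float to infinite energy as the magnetic field $B$ vanishes, and we bound the rate from both sides. The potential is fixed, continuous, bounded and arbitrarily weak. It consists of two crossed gratings, each a hierarchy of periodically repeated random profiles. For almost every such potential and all small $B$, the lowest extended state lies between $B^{-1/17}$ and $B^{-10}$. Below the first energy the Hall conductance vanishes and wave packets spread at most logarithmically. At the second, the full Hall conductance of the Landau levels has been recovered. All Landau levels are retained in the proof.

---

The integer quantum Hall effect requires extended states, yet disorder in two dimensions is expected to leave none at zero field [1]. What happens to them as $B\to0$ is therefore a basic question. In this Letter we answer it rigorously for an explicit random potential in the continuum.

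Khmelnitskii [2] and Laughlin [3] argued from scaling theory that the extended states rise without bound, following $E_n=(n+\frac12)\hbar\omega_c[1+(\omega_c\tau)^{-2}]$, with $\omega_c$ the cyclotron frequency and $\tau$ the scattering time. Haldane and Yang [4] found a microscopic origin for the onset of this "levitation". At large $B$, Landau level mixing lifts the saddle points of a smooth potential by an amount proportional to $(n+\frac12)/B^3$. This shift remains small wherever the quasiclassical picture applies [5]. Reference [4] left a quantitative test in the limit $B\to0$ as an open problem, and that is the limit treated here.

We set $\hbar=2m=e=1$, so that the Landau levels are $(2n+1)B$. The Hamiltonian is $H=(-i\nabla-\mathbf A)^2+V$, with

$$
V=U_1(x)+U_2(y),\qquad U_i(x)=\lambda\sum_{N=2,4,8,\dots}\frac1N\,f_{i,N}\big(N(x+\omega_i)\big). \tag{1}
$$

Each $f_{i,N}$ has period $N^9$ and is linear between integers. Its values at the integers of one period, the *coefficients*, are independent and uniform on $[-1,1]$. We call the $N$th term *level $N$*. The potential does not depend on $B$, and $|V|\le2\lambda$. Its spatial mean is denoted $\bar V$.

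The offsets $\omega_1,\omega_2$ are independent and uniformly distributed modulo every power of two; that is, they are random 2-adic integers. For fixed coefficients they make $V$ ergodic under $\mathbb Z^2$, and $\langle\cdot\rangle$ denotes the average over them.

Let $P_E$ be the Fermi projection, $\chi_{\mathbf r}$ the indicator of the unit square at $\mathbf r\in\mathbb Z^2$, and $\|\cdot\|_2$ the Hilbert–Schmidt norm. Following Germinet, Klein and Schenker [6], we call $E$ *localized* if, for some $\beta\in(0,1)$, the localization length

$$
\xi_\beta(E)=\sum_{\mathbf r}|\mathbf r|\,\big\langle\|\chi_{\mathbf r}P_E\chi_0\|_2^2\big\rangle^{\beta/2}
$$

is bounded near $E$. Otherwise $E$ is *extended*. Let $E_c(B)$ be the lowest extended energy, and $\sigma(E)$ the Kubo Hall conductance in units of $e^2/h$.

**Theorem.** *For every $\lambda>0$ and almost every choice of coefficients, there is $B_0>0$ such that the following hold for all $0<B\le B_0$.*

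*(i) Every $E\le B^{-1/17}$ is localized and has $\sigma(E)=0$. If $F$ is smooth and compactly supported in this range, then for every offset*

$$
\|\chi_{\mathbf r}e^{-itH}F(H)\chi_{\mathbf r'}\|\le C(1+|t|)^3e^{-c|\mathbf r-\mathbf r'|^{1/9}}. \tag{2}
$$

*At $B=0$, Eq. (2) holds for every smooth, compactly supported $F$.*

*(ii) If $n$ is an integer with $2nB\ge\frac12B^{-10}$, then $\bar V+2nB$ lies in a spectral gap, where $\sigma=n$.*

*(iii) The lowest extended energy satisfies*

$$
B^{-1/17}\le E_c(B)\le B^{-10}. \tag{3}
$$

Thus the extended states rise arbitrarily far above the maximum of the potential, while wave packets below them spread over a distance of at most $C(\ln t)^9$. By (ii), the Hall conductance missing from the low Landau levels has not been destroyed. All of it reappears inside the window (3). No exceptional set of fields is excluded.

The mechanism is as follows. Level $N$ backscatters every one-dimensional wave with momentum somewhat below $N$, over a distance shorter than $N^6$. At $B=0$ the two directions separate, so waves are confined to boxes of this size. A field $B\le N^{-33}$ is too weak to release them. The field does destroy separability, so waves could still escape through chains of resonant boxes. The higher levels detune all such chains. At much higher energies the cyclotron motion averages the potential out, and the Landau gaps reopen.

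We now give the proof. We use two results of Ref. [6] (Theorems 2.1 and 2.2), valid for any bounded $\mathbb Z^2$-ergodic potential and $B>0$. First, $\sigma$ is defined and is an integer at localized energies, which include the spectral gaps. Second, if the integrated density of states $\mathcal N(E)=\langle{\rm Tr}\,\chi_0P_E\chi_0\rangle$ is continuous, then $\sigma$ is constant on each interval of localized energies.

To level $N$ we attach a length, a resolution and an energy range:

$$
L=N^6,\qquad \epsilon=N^{-25},\qquad \mathcal E_N=N^2/\ln N .
$$

A *cell* $\Gamma$ is a square of the lattice $L\mathbb Z^2$. Its *box* $\Lambda$ is the union of $\Gamma$ and its eight neighbors. We write $H_\Omega$ for the Dirichlet restriction of $H$ to $\Omega$, and $\|u\|_\Omega$ for the $L^2(\Omega)$ norm. Constants $c,C$ never depend on $N$ or on the offset. Discarding the levels above $R$ changes each $U_i$ by at most $\lambda/R$ and leaves a function of period $R^8$.

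Three standard estimates will be used repeatedly.

1. By the diamagnetic bound on the heat kernel, the $j$th eigenvalue of $H_\Omega+2\lambda$ is at least $cj/|\Omega|$. For the same reason ${\rm Tr}\,\chi_{\mathbf r}P_E\chi_{\mathbf r}$ is bounded, locally uniformly in $E$.

2. By the min-max principle, in a gauge centered on the box, a change $|\delta B|\le1/L$ moves the eigenvalues of $H_\Lambda$ below $2N^2$ by at most $CNL|\delta B|$.

3. Suppose $(H-z)u=0$ with ${\rm Re}\,z\le N^2$, and let $\varphi$ be a smooth cutoff varying over a length between $1/N$ and $1$. Let $\partial$ be a neighborhood, of comparable width, of the support of $\nabla\varphi$. Integration by parts gives, in one or two dimensions,

$$
\|[H,\varphi]u\|\le CN^2\|u\|_\partial . \tag{4}
$$

Randomness enters the localization proof through two statements, (A) and (B). Almost surely, both hold for all large $N$ and all offsets. The first says that every one-dimensional wave has a deep minimum.

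**(A)** *Let $I$ be an interval between consecutive multiples of $L/2$. Let $u$ be a real solution of $-u''+U_iu=eu$ on $I$, with $e\le2\mathcal E_N$. Then $\|u\|_J\le N^{-60}\|u\|_I$ for some subinterval $J$ of length $1/N$.*

If $e<-2\mathcal E_N$, then $(u^2)''\ge u^2$. The integral of $u^2$ over a sliding interval obeys the same inequality, so it is exponentially small in $L$ at the middle of $I$.

Now let $|e|\le2\mathcal E_N$. In the variable $s=N(x+\omega_i)$, the vector $v=(u,du/ds)$ satisfies

$$
\frac{dv}{ds}=\mathsf Mv,\qquad \mathsf M=\begin{pmatrix}0&1\\ q&0\end{pmatrix},\qquad q=\frac{U_i-e}{N^2},\qquad |q|\le\frac{3}{\ln N}.
$$

We first show that the transfer matrix $T$ across $I$ is very likely to be large. The method goes back to Refs. [7,8]. Fix $e$ and the offset, and discard the levels above $R=N^{150}$. Write each level-$N$ coefficient at an odd integer as $b\pm\frac12$, with $b$ uniform on $[-\frac12,\frac12]$ and an independent fair sign. Condition on everything except these signs.

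Then $T$ is a product of $N^7/4$ independent factors $M^\pm$, one for each $s$-interval of length 2. Reversing a sign changes $q$ by a tent function of height $\gamma=\lambda N^{-3}$. As $N\to\infty$, uniformly in the conditioning,

$$
M^\pm\to S=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad g\equiv(M^-)^{-1}M^+=1+\gamma\,[X+o(1)],
$$

$$
X=\int_0^2(1-|s-1|)\begin{pmatrix}-s&-s^2\\1&s\end{pmatrix}ds=\begin{pmatrix}-1&-7/6\\1&1\end{pmatrix}.
$$

The group $SL_2(\mathbb R)$ acts unitarily on functions of a unit vector $\theta$, with normalized measure $d\theta$, by

$$
\pi(g)\psi(\theta)=|g^{-1}\theta|^{-1}\,\psi\big(g^{-1}\theta/|g^{-1}\theta|\big).
$$

Let $\mathcal A=\frac12[\pi(M^+)+\pi(M^-)]$, and let primes refer to the next interval. We claim that for large $N$

$$
\|\mathcal A'\mathcal A\|\le1-c\gamma^2. \tag{5}
$$

If not, there are unit vectors $\psi$, along a sequence $N\to\infty$, with $\|\mathcal A'\mathcal A\psi\|^2=1-o(\gamma^2)$. The parallelogram law reads

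$$
\|\mathcal A\psi\|^2=\|\psi\|^2-\tfrac14\|\pi(g)\psi-\psi\|^2 .
$$

It gives $\pi(g)\psi=\psi+o(\gamma)$, and hence $\mathcal A\psi=\pi(M^-)\psi+o(\gamma)$. The same law for $\mathcal A'$ then gives $\pi(\tilde g)\psi=\psi+o(\gamma)$, where

$$
\tilde g=(M^-)^{-1}g'M^-=1+\gamma\,[S^{-1}XS+o(1)].
$$

Raise $g$ and $\tilde g$ to the power $\lfloor t/\gamma\rfloor$. It follows that any weak limit of the measures $|\psi|^2d\theta$ is invariant under both $e^{tX}$ and $S^{-1}e^{tX}S$, for all $t>0$. Since $\det X=\frac16>0$, the group $e^{tX}$ is conjugate to the rotations. It has exactly one invariant probability measure, and this measure has a density. By uniqueness, $S$ must preserve it. That is impossible, because iterating $S$ drives every direction to the horizontal axis. This proves (5).

The constant function $1$ satisfies $(1,\pi(T)1)\ge\|T\|^{-1}$. Averaging over the signs and using (5) yields

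$$
\mathbb E\,\|T\|^{-1}\le(1-c\gamma^2)^{N^7/8}\le e^{-cN}.
$$

Hence $\|T\|<e^{\sqrt N}$ has probability at most $e^{\sqrt N-cN}$. There are only polynomially many energies $e\in R^{-1}\mathbb Z$ in our range, and only polynomially many positions of $I$ modulo $R^8$. By the Borel–Cantelli lemma, $\|T\|\ge e^{\sqrt N}$ for all of them once $N$ is large.

Return to the full potential and an arbitrary $e$. Suppose that some solution has $\max_I|v|=1$ and $\min_I|v|\ge\tau=N^{-65}$. Any other solution can be written $w=\alpha v+bv^\perp/|v|^2$, where $b$ is the constant Wronskian and

$$
\frac{d\alpha}{ds}=b\,\frac{v\cdot(\mathsf M+\mathsf M^T)v^\perp}{|v|^4},\qquad \Big|\frac{d\alpha}{ds}\Big|\le\frac{2|b|}{\tau^2}.
$$

All transfer matrices within $I$ then have norm at most $CN^7\tau^{-2}=CN^{137}$. Truncating the potential and rounding $e$ changes $q$ by at most $CN^{-152}$. By Gronwall's inequality the norms grow at most by a factor $\exp(CN^{137+7-152})$, which contradicts $\|T\|\ge e^{\sqrt N}$.

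So $\min|v|<N^{-65}\max|v|$ for every nonzero solution. Since $|q|\le1$, $|v|$ is comparable to the norm of $u$ on a unit $s$-interval containing the point. This proves (A).

The second statement limits resonances. Call a cell *resonant* if $H_\Lambda$ has an eigenvalue within $\epsilon$ of $E$.

**(B)** *There is an absolute constant $K$ such that, for all $E\le N^2$ and $0\le B\le N$, every square of cells with side $3N^7$ contains at most $K$ resonant cells.*

Discard the levels above $R=N^{34}$, and round $E$ and $B$ to multiples of $1/R$. A resonant cell still has an eigenvalue within $2\epsilon$ of $E$. We may assume $E\ge-2\lambda-1$. There are then at most $CN^3R^{18}=CN^{615}$ choices of $E$, $B$ and the position of the square modulo $R^8$. Fix one of them.

The operator $H_\Lambda$ depends on $d=3N^7+1$ level-$N$ coefficients of $U_1$. Condition on all other coefficients. Adding $t$ to each of these $d$ shifts every eigenvalue by exactly $\lambda t/N$. The set on which a given eigenvalue lies within $2\epsilon$ of $E$ thus meets each diagonal line of the cube $[-1,1]^d$ in a $t$-interval of length at most $4\epsilon N/\lambda$. These lines enter the cube through $d$ faces, so the set has probability at most $2d\epsilon N/\lambda$. This is Stollmann's argument [9]. At most $CN^{14}$ eigenvalues can lie below $N^2+1$, so

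$$
{\rm Prob}(\text{an eigenvalue within }2\epsilon\text{ of }E)\le CN^{14}\cdot N^{8}\epsilon=CN^{-3}.
$$

Put $m=620$ and $K=16m^2$. More than $K$ cells must occupy more than $4m$ columns or more than $4m$ rows. In the first case, choose $m$ of them whose column indices differ pairwise by at least 4. The square is shorter than the period $N^8$ of level $N$, so their boxes involve disjoint sets of level-$N$ coefficients of $U_1$. The $m$ events are therefore conditionally independent. Rows are treated in the same way with $U_2$.

The square has $9N^2$ cells, so (B) fails with probability at most $CN^{615}(9N^2\cdot CN^{-3})^{m}\le C'N^{-5}$. The Borel–Cantelli lemma proves (B). Using random coefficients to control all translates of an almost periodic potential at once is an idea of Chulaevsky [10].

We next combine (A) and (B) in a multiscale argument [11], which is now deterministic. Call a cell *tight* at $z$ if every solution of $(H-z)u=0$ in its box satisfies $\|u\|_\Gamma\le\frac16\|u\|_\Lambda$. Then $\|u\|_\Gamma$ is at most half the largest norm on the nine cells of $\Lambda$. Starting from a large level $N_0$, let $N_{j+1}$ be the largest power of two not exceeding $N_j^{7/6}$.

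**(C)** *Let $B\le N_0^{-33}$ and $z=E+i\eta$, with $E\le\mathcal E_{N_0}$ and $|\eta|\le N_0^{-26}$. At every level $N_j$, each nonresonant cell is tight.*

Begin with $N=N_0$. Let $H^0_\Lambda$ be the zero-field operator and $G^0=(H^0_\Lambda-E)^{-1}$. Removing the field moves the relevant eigenvalues by at most $CN^{-26}$, so $\|G^0\|\le2/\epsilon$.

Let $\varphi$ vanish within distance 1 of the boundary of $\Lambda$, and equal 1 beyond distance 3. In the symmetric gauge centered on $\Lambda$,

$$
(H^0_\Lambda-E)\varphi u=[H,\varphi]u+\big[i\eta+2\mathbf A\cdot(-i\nabla-\mathbf A)+\mathbf A^2\big]\varphi u. \tag{6}
$$

Here $|\mathbf A|\le CN^{-27}$, and integration by parts gives $\|(-i\nabla-\mathbf A)\varphi u\|\le CN\|u\|_\Lambda$. The last term of (6) therefore contributes at most $CN^{-1}\|u\|_\Lambda$ to $\varphi u$.

Split $[H,\varphi]u$ into a part $p$ supported near the vertical sides and a part supported near the horizontal sides. Expand $p$ and $G^0p$ in the Dirichlet eigenfunctions of $-\partial_y^2+U_2$, with eigenvalues $\mu_k$. Their components satisfy

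$$
(-\partial_x^2+U_1-e_k)w_k=p_k,\qquad e_k=E-\mu_k\le2\mathcal E_N .
$$

Each of these one-dimensional operators has an inverse of norm at most $2/\epsilon$. We may treat real and imaginary parts separately. The source $p_k$ vanishes on the two intervals of length $L/2$ adjacent to the $x$-range of $\Gamma$, so (A) gives a deep minimum of $w_k$ in each.

Cut $w_k$ off inside these minima, use (4), and invert again. The norm of $w_k$ on the $x$-range of $\Gamma$ is then at most $C\epsilon^{-2}N^{2-60}\|p_k\|$. Summing over $k$ gives $\|G^0p\|_\Gamma\le CN^{-8}\|p\|$. The horizontal part is handled in the same way. By (4) and (6), $\|u\|_\Gamma\le C(N^{-6}+N^{-1})\|u\|_\Lambda$, so the cell is tight.

Now assume (C) at level $N=N_j$. Let $\Gamma'$ be a square of cells, surrounded by at least $N/64$ concentric rings of cells that complete a square $\Lambda'$ of side at most $3N^7$. Suppose $(H-z)u=0$ in $\Lambda'\setminus\Gamma'$. We claim that there is a cutoff $\varphi$, equal to 1 on $\Gamma'$ and supported inside $\Lambda'$, with

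$$
\|[H,\varphi]u\|\le e^{-cN}\|u\|_{\Lambda'} . \tag{7}
$$

Ignore the first and last rings. By (B), at most $K$ rings contain a resonant cell. Hence some $2l+1$ consecutive rings, with $l\ge cN$, consist entirely of tight cells. Applying tightness $l$ times bounds the norm of $u$ on each cell of the middle ring by $2^{-l}\|u\|_{\Lambda'}$. Letting $\varphi$ fall to zero inside that ring and using (4) proves (7).

The ratio $(N_{j+1}/N_j)^6$ lies between $N_j/64$ and $N_j$. We may therefore take $\Gamma'$ to be a nonresonant cell of level $N_{j+1}$, and $\Lambda'$ its box. For a solution in $\Lambda'$,

$$
\|u\|_{\Gamma'}\le\big\|(H_{\Lambda'}-z)^{-1}[H,\varphi]u\big\|\le N_{j+1}^{25}e^{-cN_j}\|u\|_{\Lambda'}\le\tfrac16\|u\|_{\Lambda'} .
$$

This completes the induction and proves (C).

Equation (7) also controls the resolvent in the whole plane. For distant $\mathbf r,\mathbf r'$, take the largest $j$ with $4N_j^7\le|\mathbf r-\mathbf r'|_\infty$. Then $N_j\ge c|\mathbf r-\mathbf r'|^{1/9}$. Surround the cell containing $\mathbf r$ by $N_j$ rings, and apply (7) to $u=(H-z)^{-1}\chi_{\mathbf r'}\psi$. Since $(H-z)\varphi u=[H,\varphi]u$,

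$$
\|\chi_{\mathbf r}(H-z)^{-1}\chi_{\mathbf r'}\|\le C\eta^{-2}e^{-c|\mathbf r-\mathbf r'|^{1/9}}\qquad(E\le\mathcal E_{N_0},\ 0<|\eta|\le1). \tag{8}
$$

The range $|\eta|>N_0^{-26}$ is covered by the Combes–Thomas bound [12]. In (8) and its consequences, the constants may depend on $N_0$.

To pass to the Fermi projection we need the density of states to be regular. We prove this at all energies, including those at which nothing else is known.

**(D)** *For every $B\ge0$ and $0<\delta\le1$, $\ \mathcal N(E+\delta)-\mathcal N(E-\delta)\le C\delta^{1/13}$, locally uniformly in $E$.*

Let $N$ be large, let $\delta=N^{-26}$, and let $P$ be the spectral projection on $[E-\delta,E+\delta]$. For a nonresonant cell, with the cutoff used in (6),

$$
\varphi P=(H_\Lambda-E)^{-1}\big\{\varphi(H-E)P+[H,\varphi]P\big\}. \tag{9}
$$

The first term has Hilbert–Schmidt norm at most $(\delta/\epsilon)\|\varphi P\|_2\le CL/N$.

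For the second term we estimate singular values $s_j$, in the spirit of Ref. [13]. Let $\partial$ be the boundary layer of $\Lambda$ of width 4, and let $\Omega$ be its 2-neighborhood, so that $|\Omega|\le CL$. Choose an even Schwartz function $F$ whose Fourier transform is supported in $[-1,1]$, with $F\ge\frac12$ on $[0,(|E|+2\lambda+1)^{1/2}]$. The wave equation has unit propagation speed, so

$$
1_\partial F\big(\sqrt{H+2\lambda}\big)=1_\partial F\big(\sqrt{H_\Omega+2\lambda}\big)1_\Omega .
$$

The eigenvalue bound for $H_\Omega$ now gives $s_j(1_\partial P)\le C_k(L/j)^k$ for every $k$. For $u$ in the range of $P$, integration by parts gives $\|[H,\varphi]u\|\le C(\|u\|_\partial+\|(H-E)u\|_\partial)$. Hence $s_{2j}([H,\varphi]P)$ obeys the same bound.

The second term of (9) is thus an operator of rank at most $2L^{3/2}$ plus one of Hilbert–Schmidt norm at most 1. As $\|\varphi P\|\le1$, we obtain

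$$
\|1_\Gamma P\|_2\le\|\varphi P\|_2\le(2L^{3/2})^{1/2}+1+CL/N\le C'L/N .
$$

A resonant cell has $\|1_\Gamma P\|_2^2\le CL^2$. By (B) and stationarity, a given cell is resonant for a fraction at most $K/N^2$ of the offsets. Altogether $L^{-2}\langle\|1_\Gamma P\|_2^2\rangle\le CN^{-2}=C\delta^{1/13}$. Monotonicity extends this to all $\delta$ and proves (D).

Part (i) now follows. For $B>0$, let $N_0$ be the largest power of two with $B\le N_0^{-33}$. Because $2/33>1/17$, we have $\mathcal E_{N_0}>B^{-1/17}+1$ for small $B$. For $B=0$, $N_0$ may be taken arbitrarily large.

The Helffer–Sjöstrand formula [14] writes a smooth function of $H$ as an integral of resolvents. With three derivatives of the function, the weight vanishes like $\eta^2$ at the real axis. Inserting (8) gives (2).

For $E\le\mathcal E_{N_0}$, apply the same formula to a smooth step $F$ that equals 1 on the spectrum below $E-\delta$ and vanishes above $E$. The trace norm of $\chi_{\mathbf r}F(H)\chi_0$ is bounded, so its squared Hilbert–Schmidt norm is at most a constant times its operator norm. The remainder $P_E-F(H)$ is controlled by (D). Therefore

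$$
\big\langle\|\chi_{\mathbf r}P_E\chi_0\|_2^2\big\rangle\le C\delta^{-3}e^{-c|\mathbf r|^{1/9}}+C\delta^{1/13}.
$$

The choice $\delta=\exp(-\frac c4|\mathbf r|^{1/9})$ shows that $\xi_\beta$ is bounded for $E\le\mathcal E_{N_0}$. By (D) and Ref. [6], $\sigma$ is constant below $\mathcal E_{N_0}$. It vanishes below the spectrum, so it vanishes throughout.

We turn to part (ii). Let $H_L$ be the Landau Hamiltonian without potential, and put

$$
k^2=2nB\ge\tfrac12B^{-10},\qquad Y=|H_L-k^2|^{-1/2},\qquad \ell=\ln(1/B).
$$

Then $\|Y\|^2=1/B$. We will show that

$$
\|Y(V-\bar V)Y\|<1. \tag{10}
$$

This implies that $k^2$ stays outside the spectrum of $H_L+t(V-\bar V)$ for $0\le t\le1$. Along this path $\sigma$ is an integer. It is also continuous in $t$, by the contour formula for the projection and the Combes–Thomas bound. It therefore keeps its value $n$ at $t=0$ [15].

To prove (10), choose a power of two $R$ between $32\lambda/B$ and $64\lambda/B$. The levels above $R$, with their mean removed, contribute at most $\frac18$ to (10). Let $f(x)$ be the rest of $U_1$, also with its mean removed, and let $\Phi$ be a primitive of $f$.

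By Hoeffding's inequality and the Borel–Cantelli lemma, almost surely all partial sums of the coefficients of $f_{i,N}$ within a period are $O(N^{9/2}\ln N)$. Level $N$ thus contributes $O(N^{5/2}\ln N)$ to $\Phi$, and

$$
|f|\le2\lambda,\qquad|f'|\le C\ell,\qquad|\Phi|\le CB^{-5/2}\ell . \tag{11}
$$

In the Landau gauge, $H_L$ reduces to the oscillator $-\partial_x^2+B^2x^2$, with $f$ translated by the guiding center. The bounds (11) are unaffected by translation.

Let $\Pi$ project on the Landau levels within $D=(64\lambda)^2/B$ of $k^2$. Replacing $YfY$ by $\Pi YfY\Pi$ costs at most $4\lambda/\sqrt{BD}=\frac1{16}$. Moreover,

$$
\|\Pi YfY\Pi\|\le C\mu\,\ell/B,\qquad\mu=\sup\Big|\int fuv\,dx\Big|. \tag{12}
$$

The supremum runs over translates of $f$ and over real normalized oscillator eigenfunctions $u,v$ with energies $E_u,E_v$ in this range. The factor $\ell/B$ is the sum of the inverse energy denominators.

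Define the local momentum by $\kappa^2=\frac12(E_u+E_v)-B^2x^2$. Let $\varphi$ be a smooth function of $\kappa^2/(B^2k)^2$, equal to 0 when this ratio is below 1 and to 1 when it is above 4. We have $(B^2k)^2\gg D$ and $B^2k\gg(Bk)^{1/3}$, so the support of $\varphi$ avoids the turning regions. The uniform WKB bounds for Hermite functions [16] give

$$
|u|\le C(B/\kappa)^{1/2},\quad|u'|\le C(B\kappa)^{1/2}\quad\text{on the support of }\varphi,\qquad\int(1-\varphi)u^2dx\le CB^2,
$$

and likewise for $v$. With $h=u'v'+\kappa^2uv$, the oscillator equations imply the exact identities

$$
uv=\frac{2h-(uv)''}{4\kappa^2},\qquad h'=\tfrac12(E_u-E_v)(u'v-uv')-2B^2x\,uv .
$$

Put $a=\varphi/\kappa^2$, so that $|a'|\le CBk/\kappa^4$. Integrating by parts,

$$
\int f\varphi\,uv\,dx=-\frac12\int\Phi\,(ah)'\,dx+\frac14\int(fa)'(uv)'\,dx .
$$

On the support of $\varphi$ we have $\kappa\ge B^2k$, and hence

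$$
|(ah)'|\le\frac{CB}{\kappa^2}\Big(D+\frac{Bk}{\kappa}\Big)\le\frac{C}{\kappa^2},\qquad|(fa)'(uv)'|\le\frac{CB}{\kappa^2}\Big(\ell+\frac{Bk}{\kappa^2}\Big)\le\frac{CB\ell}{\kappa^2}.
$$

The integral of $\kappa^{-2}$ over this support is at most $C\ell/(Bk)$. Using (11),

$$
\mu\le CB^2+CB^{-7/2}\ell^2/k\le C'B^{3/2}\ell^2 .
$$

The bound in (12) thus tends to zero with $B$. The same holds for $U_2$, so the left side of (10) is at most $\frac14+o(1)$. This proves (ii).

Finally, the lower bound in (3) is part (i). If every energy up to $B^{-10}$ were localized, (D) and Ref. [6] would force $\sigma=0$ on that whole range. This contradicts (ii), and the theorem is proved.

The same potential behaves conventionally in strong fields. For $B>2\lambda$, the energy $2B$ stays in a gap as $V$ is turned on, so $\sigma(2B)=1$. The argument just given then yields $|E_c(B)-B|\le2\lambda$. The lowest extended state therefore follows the lowest Landau level at large $B$ and diverges at small $B$, as proposed in Refs. [2,3].

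We now compare with earlier work. The microscopic theories of Refs. [4,5,17] describe weak levitation, in which the shift is a small fraction of the energy. Equation (3) concerns the opposite regime and does not rely on identifying extended states with saddle points.

Lattice simulations have been read both for and against levitation [18]. In the continuum, a simulation restricted to two Landau levels found that the rise saturates as $B\to0$ [19]. Our result shows why a fixed truncation cannot settle the question. For the potential (1), the projection on $M$ Landau levels has no spectrum above $(2M-1)B+2\lambda$, whereas the true extended states lie above $B^{-1/17}$. Floating has also been obtained in an effective network model of the weak-field transition [20].

On the rigorous side, Refs. [6,21] establish extended states near the Landau levels at strong field or weak disorder. A recent preprint claims pure point spectrum for the two-dimensional lattice Anderson model at zero field and any disorder [22], and we do not use it. Separable limit-periodic potentials were used in Ref. [23] to construct zero-measure spectra without a field. We know of no published proof of unbounded levitation for a continuum Hamiltonian.

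The result has clear limits. The exponents in (3) do not match and have not been optimized, so we do not confirm the Khmelnitskii–Laughlin formula. Nor do we show that the transitions inside the window (3) occur one at a time. Localization is established through $\xi_\beta$ and Eq. (2), with no claim about spectral type.

The potential is also special in two ways. Separability provides the starting estimate in (C). Repetition limits the number of distinct local environments, which excludes rare, infinitely long strips with atypical disorder. The repetition can be made arbitrarily slow on a power scale: with period $N^p$ for $f_{i,N}$ and any integer $p\ge9$, the same proof gives (3) with exponents $1/17$ and $p+1$. A power law for independent short-range impurities is not proved here.

In summary, for a fixed and arbitrarily weak ergodic potential, we have shown that extended states exist at every small $B>0$ and that all of them move to infinite energy as $B\to0$. The lowest one is confined between two powers of $1/B$.

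---

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] D. E. Khmelnitskii, Phys. Lett. A **106**, 182 (1984).

[3] R. B. Laughlin, Phys. Rev. Lett. **52**, 2304 (1984).

[4] F. D. M. Haldane and K. Yang, Phys. Rev. Lett. **78**, 298 (1997); arXiv:cond-mat/9606155.

[5] M. M. Fogler, Phys. Rev. B **57**, 11947 (1998).

[6] F. Germinet, A. Klein, and J. H. Schenker, Rev. Math. Phys. **21**, 1045 (2009); arXiv:0812.0392.

[7] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[8] C. Shubin, R. Vakilian, and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[9] P. Stollmann, Arch. Math. **75**, 307 (2000).

[10] V. Chulaevsky, arXiv:1101.4892 and arXiv:1307.7047; see also V. Chulaevsky and S. Sodin, arXiv:1906.05752.

[11] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989).

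[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[13] D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann, and I. Veselić, Commun. Math. Phys. **262**, 489 (2006).

[14] E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Chap. 2.

[15] J. E. Avron, R. Seiler, and B. Simon, Commun. Math. Phys. **159**, 399 (1994).

[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 11.

[17] T. V. Shahbazyan and M. E. Raikh, Phys. Rev. Lett. **75**, 304 (1995).

[18] K. Yang and R. N. Bhatt, Phys. Rev. Lett. **76**, 1316 (1996); D. Z. Liu, X. C. Xie, and Q. Niu, *ibid.* **76**, 975 (1996).

[19] Th. Koschny and L. Schweitzer, arXiv:cond-mat/0407584.

[20] V. V. Mkhitaryan, V. Kagalovsky, and M. E. Raikh, arXiv:0903.2436 and arXiv:0912.2992.

[21] F. Germinet, A. Klein, and J. H. Schenker, Ann. of Math. **166**, 215 (2007).

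[22] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (2026), github.com/openai/math.

[23] D. Damanik, J. Fillman, and A. Gorodetski, arXiv:1809.02720.
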